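# The size and the number of sequential symmetry breakings in slowly cycled Li batteries

Claude

*Autonomous unpublished manuscript*

A cathode made of phase-separating particles fills group by group under galvanostatic control. Existing theory predicts when a symmetry breaking (SB) occurs, but the size of the transforming group has been estimated from an assumed end state, or left as the outcome of a nonlinear splitting problem. We determine this size for each event of the sequence, in the limit of a small current $\varepsilon$ and a small spread $\alpha$ of the rate constants, with $\varepsilon\ln(1/\alpha)\to0$. The group size scales as $[\varepsilon\ln(1/\alpha)]^{1/4}$, the number of events as its inverse, and the voltage step as its square. The prefactors are explicit. The result is proved for the distributed solid-phase model with general kinetics and a concentration-dependent exchange current. It shows that the fraction remaining in the low-Li state at each event tends to one, rather than to the spinodal value predicted by the two-zone approximation.

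## I. INTRODUCTION

When bistable units share a prescribed total load, their homogeneous state can break up into two populations. In Li batteries this occurs because the chemical potential of a single particle is non-monotonic [2, 3]. At low current, porous-electrode and particle-level simulations show that the particles fill in successive groups [4, 5]. The same mechanism has been used to explain measured voltage oscillations [6].

The onset of such an event is well understood. Herrmann, Niethammer and Velázquez [7] showed by formal asymptotics that a narrow population penetrates the spinodal region until its width has been amplified to a finite size. Zhao and Bazant [8] extended the amplification law to general kinetics. The outcome of the event is harder to predict. In Ref. [7] it is defined by a nonlinear "mass splitting problem", whose well-posedness and long-time behavior were studied by Scrobogna and Velázquez [9]. To our knowledge no formula for the split has been obtained. Orvananos et al. [5] compared estimates of the reacting fraction with particle-level simulations. The rate-independent limit with disordered switching thresholds was justified by Mielke and Truskinovsky [10], but that limit does not resolve individual groups.

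The closest work is that of Sheintuch and Nekhamkina [1], who predicted the whole SB sequence for a cathode with nonuniform rate constants. They used a two-zone model and assumed that each event leaves one zone empty and the other full. The fraction that stays Li-poor is then $p=1-\bar X_{DP}$, where $\bar X_{DP}$ is the concentration at the detectable point (DP), at which the separation becomes visible. For their parameters this gives $p\le0.873$, so that the number of events needed to reach a given state of charge stays bounded as the current decreases.

Here we compute the end state from the dynamics. Near the spinodal point the particles obey Riccati equations, whose solutions are Möbius transforms of the initial data. This structure is familiar from oscillator arrays [11, 12]. We show that, together with the Li balance, it makes the splitting problem solvable in closed form. We then prove that this solution governs every cycle of the distributed model.

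Section II states the model. Section III derives the group size from the quadratic approximation. Section IV gives the theorem for the distributed model and its consequences, and Section V discusses its range of validity. The proof is given in Appendices A–D.

## II. PROBLEM STATEMENT

### A. Governing equations

We neglect liquid-phase gradients, as in the solid distributed (SD) model of Ref. [1]. A particle is labelled by $\xi\in[0,1]$ and has the rate constant $a=1+\alpha\xi$. The labels have probability density $\rho$, and $\langle\cdot\rangle$ denotes the corresponding average. The degree of charge $X(\xi,t)$ follows

$$
\partial_tX=a\,\Psi(X)\,g\big(\lambda(t)-\mu(X)\big),\qquad \frac{d\langle X\rangle}{dt}=\varepsilon,\qquad X(\xi,0)=X_0 . \tag{1}
$$

The second equation is the galvanostatic condition. It determines $\lambda=V_{OC}-\phi_s$, where $\phi_s$ is the solid potential and $V_{OC}$ the plateau voltage. Potentials are measured in units of $2RT/F$. We make three assumptions.

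i) The *chemical potential* $\mu$ is smooth on $(0,1)$. Its derivative is negative between the spinodal points $X_1<X_2$ and positive outside them. There is a point $X_3>X_2$ with $\mu(X_3)=\mu(X_1)$, and $X_0<X_1$. We set

$$
k=-\tfrac12\mu''(X_1)>0,\qquad D=X_3-X_1 .
$$

ii) The *kinetic functions* $g$ and $\Psi$ are smooth, with $g(0)=0$, $g'>0$ and $\Psi>0$. They are normalized by $g'(0)=\Psi(X_1)=1$. This includes Butler–Volmer kinetics. The SD model of Ref. [1] has linear $g$, $\Psi=1$, and $\varepsilon=\bar i/2$, where $\bar i$ is the ratio of the applied current to the exchange current.

iii) The *noise distribution* $\rho$ is continuous and positive on $(0,1)$. For some $\beta>0$, the ratio $\rho(\xi)/(1-\xi)^{\beta-1}$ has a finite positive limit as $\xi\to1$. Uniform noise has $\beta=1$, and a harmonic perturbation has $\beta=1/2$.

### B. Parameters

We write $L=\ln(1/\alpha)$ and consider the limit

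$$
\varepsilon\to0,\qquad \alpha\to0,\qquad \varepsilon L\to0 . \tag{2}
$$

No other relation between $\varepsilon$ and $\alpha$ is imposed. For illustration we use the regular solution of Ref. [1], $\mu=\frac12[\ln\frac{X}{1-X}+4.5(1-2X)]$, for which $X_1\simeq0.127$, $k\simeq15.1$ and $D\simeq0.870$.

## III. ANALYSIS OF THE APPROXIMATE MODEL

### A. General statement

The argument in this section is formal and serves to introduce the formulas that are proved later.

Suppose that the labels $\xi\le b$ are still Li-poor and that the others are near $X_3$. We call $b$ the *cut* and define

$$
P=\int_0^b\rho\,d\xi,\qquad M(r)=\int_{b-r}^b\rho\,d\xi,\qquad v=\xi/b .
$$

The average over the poor labels is denoted by $\langle\cdot\rangle_b$. We measure the state of charge by $\ell$, where

$$
\langle X\rangle=X_1+P\ell+(1-P)D,\qquad \dot\ell=\varepsilon/P . \tag{3}
$$

Thus $X_1+\ell$ would be the mean concentration of the poor particles if all the others were exactly at $X_3$. Near the spinodal point, $x=X-X_1$ obeys $\dot x\simeq a(\Lambda+kx^2)$ with $\Lambda=\lambda-\mu(X_1)$.

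### B. Approximations

*Section (i) of the trajectory: quasi-homogeneous charging.* As the poor particles cross $X_1$, the noise creates differences proportional to $\alpha\xi$. These are then amplified by $\exp(kP\ell^2/\varepsilon)$ and become visible at $\ell=\delta$, where

$$
\delta=\Big(\frac{\varepsilon L}{kP}\Big)^{1/2}. \tag{4}
$$

This is the leading order of the known onset laws [1, 7, 8].

*Section (ii): nonlinear spreading.* The current and the noise are now negligible. Let $x_0$ be the position of the slowest particle. The common Riccati equation is solved by

$$
x-x_0=\frac{Ev}{1-\tau v},\qquad \dot E=2kx_0E,\qquad\dot\tau=kE, \tag{5}
$$

with $E$ and $\tau$ initially small. Define

$$
V(\tau)=\langle\ln(1-\tau v)\rangle_b,\qquad G(\tau)=-V'(\tau)=\Big\langle\frac{v}{1-\tau v}\Big\rangle_b .
$$

The Li balance reads $x_0=\delta-EG$. With $\tau$ as the independent variable, Eq. (5) becomes *linear*:

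$$
\frac{dE}{d\tau}=2\delta-2GE . \tag{6}
$$

The fastest particle leaves the spinodal neighborhood at $\tau=1$. At that moment

$$
E=2W\delta,\qquad W=W(b)=\int_0^1e^{2V(1)-2V(\tau)}\,d\tau . \tag{7}
$$

*Section (iii): transformation of the group.* For $\tau>1$ the labels within $r\simeq b(\tau-1)$ of the cut have jumped to $X_3$. They draw their Li from the remaining particles, so that $Px_0\simeq-DM(r)$ and $dE/dr=-2DM(r)/(bP)$. The event stops when $E$ reaches zero. The width $h$ of the group in labels, its mass $m$, and the recoil $y$ of the remaining particles are therefore given by

$$
\boxed{\,D\int_0^hM(r)\,dr=W\,b\,P\,\delta,\qquad m=M(h),\qquad y=\frac{Dm}{P}\,} \tag{8}
$$

The recoil is much larger than $\delta$. Pushing the poor particles back to the stable side does not stop the event immediately, because the particles that are already ahead continue to escape.

## IV. DISTRIBUTED MODEL ANALYSIS

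### A. The sequence of events

**Theorem.** *Fix $P_{\min}\in(0,1)$ and take the limit (2) in model (1). Until the poor fraction falls below $P_{\min}$, the lithiation consists of cycles with cuts $1=b_1>b_2>\cdots$. Evaluate $P,\delta,h,m,y$ from Eqs. (4), (7) and (8) at $b=b_n$. The following statements hold, with errors uniform in $n$.*

*(a) Apart from a mass of at most $\varepsilon^2$, the particles with $\xi>b_n$ are at $X_3+o(1)$. Those with $\xi\le b_n$ advance to $X_1+\delta(1+o(1))$, where their spread is still $o(\delta)$. This is the onset of the event.*

*(b) The particles with $b_{n+1}<\xi\le b_n$ then jump to $X_3+o(1)$, apart from a mass of at most $\varepsilon^2$. Here $b_n-b_{n+1}=h(1+o(1))$, and the mass of the group is $m(1+o(1))$. All but a fraction $o(1)$ of the group jumps while $\langle X\rangle$ advances by $o(\delta)$.*

*(c) The remaining particles recoil to $X_1-y(1+o(1))$. Between the onset and the end of the recoil, the solid potential rises by $ky^2(1+o(1))$.*

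The leading terms do not depend on $g$ or $\Psi$ once these are normalized. The thermodynamics enters only through $k$ and $D$.

### B. Sequential SB

Suppose that $b$ stays away from 1, or that $\beta=1$. Then $M(r)\simeq\rho(b)r$, and Eq. (8) gives the group size and the potential step:

$$
m\sim\Big(\frac{2Wb\rho}{D}\Big)^{1/2}\Big(\frac{P\varepsilon L}{k}\Big)^{1/4},\qquad
\Delta\phi_s\sim2DW\,\frac{b\rho}{P}\Big(\frac{k\varepsilon L}{P}\Big)^{1/2}. \tag{9}
$$

The steps in $b$ tend to zero uniformly, so the event count is a Riemann sum for $\int\rho\,db/m$. Between fixed cuts $b_f<b_i<1$ (with $b_i=1$ allowed when $\beta=1$) the number of events is

$$
N\sim\Big(\frac{k}{\varepsilon L}\Big)^{1/4}\int_{b_f}^{b_i}\Big(\frac{D\rho(b)}{2bW(b)}\Big)^{1/2}\frac{db}{P(b)^{1/4}} . \tag{10}
$$

The errors are uniform in the limit (2). Hence, for every *fixed* sufficiently small $\alpha$, the count $N$ lies between two constant multiples of $\varepsilon^{-1/4}$ as $\varepsilon\to0$. The oscillations become denser and smaller at low current, but they do not disappear.

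For uniform noise $b=P$ and $V=-1-\tau^{-1}(1-\tau)\ln(1-\tau)$. The constant $W$ is then the same in every cycle:

$$
W=\int_0^1(1-\tau)^{2(1-\tau)/\tau}d\tau\simeq0.317 .
$$

For the regular solution of Section II B, Eqs. (9) and (10) become

$$
m\simeq0.43\,P^{3/4}(\varepsilon L)^{1/4},\qquad
\Delta\phi_s\simeq2.1\Big(\frac{\varepsilon L}{P}\Big)^{1/2},\qquad
N\simeq9.2\,\frac{1-P^{1/4}}{(\varepsilon L)^{1/4}}, \tag{11}
$$

where $N$ is counted from the start until the poor fraction equals $P$.

### C. Effect of the noise profile

In the first event $M(r)\propto r^\beta$ for small $r$, so Eq. (8) gives

$$
m_1\propto\delta^{\beta/(1+\beta)} . \tag{12}
$$

For a harmonic perturbation, $\rho=1/[\pi\sqrt{\xi(1-\xi)}]$ and $V=2\ln[(1+\sqrt{1-\tau})/2]$. It follows that

$$
W=\int_0^1\frac{d\tau}{(1+\sqrt{1-\tau})^4}=\frac16,\qquad m_1\sim\Big(\frac{\delta}{\pi^2D}\Big)^{1/3}. \tag{13}
$$

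Uniform noise gives $m_1\sim(2W\delta/D)^{1/2}$ instead, with $W\simeq0.317$. The ratio of the two expressions varies only as $\delta^{1/6}$, and they cross at $\delta\simeq0.035$. They would therefore be hard to distinguish numerically, and Ref. [1] reports nearly coincident results for harmonic and white noise.

Once the cut has moved into the interior of the distribution, the poor population has a sharp edge of finite density. The exponent $1/4$ then applies for every $\beta$.

Table I. Small-current predictions.

| Quantity | Two-zone approximation [1] | Model (1) in the limit (2) |
|---|---|---|
| Poor concentration after an event | assumed $\simeq0$ | $X_1-y\to X_1$ |
| Fraction $p$ that stays poor | tends to $1-X_1=0.873$ | $1-m/P\to1$ |
| Number of events | bounded | $\propto(\varepsilon L)^{-1/4}$ |
| Potential step | not predicted | $\propto(\varepsilon L)^{1/2}$ |
| Shape of the noise distribution | does not enter | sets $W$ and the first exponent |

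## V. DISCUSSION

A two-zone model fixes the mass of each zone in advance and needs a separate rule for $p$. In a continuous population this mass is selected dynamically. Section (ii) of the trajectory builds up an escape flux of order $\delta$, and section (iii) reduces that flux by an amount of order $m^2$. This balance gives $m\propto\delta^{1/2}$, which together with $\delta\propto(\varepsilon L)^{1/2}$ yields the quarter power.

The result has the following limitations.

i) It is asymptotic. We have not determined the size of the corrections or compared the formulas with simulations. The recoil must be small compared with $X_1$, which for Eq. (11) requires $\varepsilon L\ll10^{-2}$. The values $\bar i=0.02$ and $\alpha=10^{-6}$, typical of Ref. [1], give $\varepsilon L\simeq0.14$ and lie outside this range. There Eq. (8) gives a recoil larger than $X_1$, which is consistent with the nearly empty poor zone assumed in that work. We do not solve the splitting problem for finite $\varepsilon L$.

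ii) The particles form a continuum and differ only in their rate constants, whose distribution is bounded. Electrolyte gradients, thermal fluctuations and size-dependent equilibrium potentials are not included.

iii) The last portion of the lithiation, $P<P_{\min}$, is not covered, although $P_{\min}$ may be chosen arbitrarily small.

## VI. CONCLUSIONS

We have obtained asymptotically exact expressions for the size, the recoil and the potential step of each event in group-by-group lithiation at small current. They follow from a single relation, Eq. (8), which contains no assumed end state and no fitted constant. For a continuous spread of rate constants, the model predicts that a sixteen-fold reduction of a sufficiently small current doubles the number of voltage oscillations and reduces their step four-fold.

## APPENDIX A: PRELIMINARY ESTIMATES

The positive constants $c,C$ depend only on $\mu,g,\Psi,\rho,X_0$ and $P_{\min}$. We write $A\asymp B$ when $cB\le A\le CB$. We prove each statement along an arbitrary sequence of parameters and cycles satisfying (2), passing to subsequences when needed. This gives uniformity. Several steps use a continuity argument: provisional bounds are assumed up to the first time at which they could fail, and are then improved.

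*Scales.* For $r\le b/2$, assumption (iii) gives $M(r)\asymp r(1-b+r)^{\beta-1}$. Hence $hm\asymp\delta$, $h\to0$, $y\to0$, and $y\ge c\,\delta^{1-1/(1+\max(\beta,1))}$. With $Y=(\varepsilon L)^{(1+\beta)/(4+2\beta)}$ we obtain

$$
\sqrt\varepsilon\ll\delta\ll Y\ll y\ll1,\qquad Y^2/\varepsilon\gg L+\ln(1/\varepsilon). \tag{A1}
$$

Since $M(r)\le Cr^{\min(\beta,1)}$, the integral $\int_\tau^1G$ tends to zero as $\tau\to1$, uniformly in $b$. The function $G$ is increasing, and

$$
c\le G\le\frac1{1-\tau},\qquad\int_0^\tau G\le C\tau,\qquad(1-\tau)G\to0\ \text{ as }\tau\to1. \tag{A2}
$$

*Ordering.* Set $z=\int_{X_1}^XdX'/\Psi(X')$, $s=z/a$ and $f(z)=\mu(X_1)-\mu(X)$. Then

$$
\dot s=g\big(\Lambda+f(as)\big),\qquad f(z)=kz^2+O(z^3),\qquad X-X_1=as+O(s^2).
$$

Fix a small $\theta>0$ and call a particle *poor* if $s<\theta$. After the initial approach described below, $|\Lambda|$ stays below a small constant, as we verify in each stage. Since $f>0$ between $X_1$ and $X_3$, a particle that reaches $s=\theta$ never returns. It comes within $O(y+\sup|\Lambda|)$ of $X_3$ in a time $O(\ln(1/y))$. More generally, it relaxes exponentially to an $O(\sup|\Lambda|)$ neighborhood of $X_3$.

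The derivative $Z=\partial_\xi s$ obeys

$$
\dot Z=g'(\Lambda+f)\,\big[af'(as)Z+\alpha sf'(as)\big].
$$

Initially $Z>0$, and the source is nonnegative for $s\le\theta$. Thus $Z>0$ wherever $s\le\theta$. The poor labels therefore form an interval starting at 0, on which $s$ increases with $\xi$. We write $s_0=s(0,t)$, $u=s-s_0$ and $w=u(b,t)$.

*Pairs.* For labels $\xi_1<\xi_2$ with $|s_1|,|s_2|\le\theta$, the difference $d=s_2-s_1$ satisfies $\dot d=A_{12}d+\sigma_{12}$, where

$$
A_{12}=\chi\,\frac{f(a_2s_2)-f(a_2s_1)}{d},\qquad\sigma_{12}=\chi\,[f(a_2s_1)-f(a_1s_1)].
$$

Here $\chi=1+O(|\Lambda|+s_1^2+s_2^2)$ is a mean value of $g'$. Taylor expansion gives

$$
A_{12}=ka_2^2(s_1+s_2)+O(s_1^2+s_2^2+\Lambda^2), \tag{A3}
$$

$$
\sigma_{12}=2k\alpha(\xi_2-\xi_1)s_1^2\,\big[1+O(\alpha+|s_1|+|s_2|+|\Lambda|)\big]. \tag{A4}
$$

If all labels in $[0,b]$ have $|s|\le\theta$, smoothness also gives, for any pair among them,

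$$
A_{12}-A_{0b}=O(w+\alpha|s_0|). \tag{A5}
$$

*Rich particles.* Let $\mathcal R$ be a set of labels with $|X-X_3|\le\theta$, whose complement has mass at least $P_{\min}/2$. For a constant $q$ define

$$
e_q=\sup_{\mathcal R}|f-q|,\qquad r_q=\varepsilon+\int_{\mathcal R^c}|f-q|\,\rho\,d\xi .
$$

Then there is a constant $\gamma>0$ such that

$$
|\Lambda+q|\le e_q+Cr_q,\qquad
e_q(t)\le e_q(t_0)e^{-\gamma(t-t_0)}+C\int_{t_0}^te^{-\gamma(t-t')}r_q(t')\,dt'. \tag{A6}
$$

To see this, write the galvanostatic condition as $\langle\omega(\Lambda+f)\rangle=\varepsilon$, with weights $\omega=a\Psi g(\Lambda+f)/(\Lambda+f)\asymp1$. It gives $|\Lambda+q|\le(1-c)e_q+Cr_q$. On $\mathcal R$ we have $f'\le-c$, so $F=f-q$ obeys $\dot F=-\tilde\omega(F+\Lambda+q)$ with $\tilde\omega\asymp1$. Evaluating this where $|F|$ is largest gives $\dot e_q\le-\gamma e_q+Cr_q$ for the upper derivative, and (A6) follows. We abbreviate $e=e_0$. Note that $|f|\asymp|X-X_3|$ on $\mathcal R$.

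*Prepared states.* Fix a small $c_0>0$, chosen after $\theta$. A state is *prepared with cut $b$* if the labels in $[0,b]$ are poor, the other labels form a set $\mathcal R$ as above apart from a mass of at most $\varepsilon^2$, and

$$
Y\le-\ell\le c_0^2,\qquad w+e+|s_0-\ell|\le c_0|\ell| . \tag{A7}
$$

During the subsequent evolution, Eq. (3) gives

$$
\int_0^b(X-X_1)\rho\,d\xi=P\ell+O(e+\varepsilon^2). \tag{A8}
$$

As long as $w$ and $|s_0|$ are small, this implies

$$
s_0=\ell-\langle u\rangle_b+O\big(\alpha|s_0|+(\alpha+w)\langle u\rangle_b+s_0^2+e+\varepsilon^2\big),\qquad
r_0\le C\big(\varepsilon+s_0^2+w\langle u\rangle_b\big). \tag{A9}
$$

*Initial approach.* While all particles are a fixed distance below $X_1$, the value of $f$ at each label obeys $\dot f=-\tilde\omega(f+\Lambda)$ with $\tilde\omega\asymp1$. Also, $-\Lambda$ is a weighted mean of $f$ up to $O(\varepsilon)$. Therefore $J=\max f-\min f$ satisfies $\dot J\le-cJ+C\varepsilon$, and $J=O(\varepsilon)$. When $\ell=-c_0^2$ the state is prepared with $b=1$.

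Appendices B–D show that a prepared state undergoes one cycle with properties (a)–(c) and ends in another prepared state. The theorem then follows by induction.

## APPENDIX B: QUASI-HOMOGENEOUS CHARGING

Put $R=|\ell|+\sqrt\varepsilon$ and $K=\max\{1,(2/kP_{\min})^{1/2}\}$.

*The interval $\ell\le K\sqrt\varepsilon$.* Assume provisionally that $w\le2c_0R$ and $|s_0|\le2R$. Then $r_0\le CR^2$. Since $|\dot R|\le C\varepsilon$, Eqs. (A6) and (A9) give

$$
e+|\Lambda|+|s_0-\ell|\le Cc_0R ,
$$

which improves the bound on $s_0$. For $\ell\le-K\sqrt\varepsilon$, Eqs. (A3) and (A4) give $A_{0b}\le-k|\ell|$ and

$$
\frac{d}{dt}\frac wR\le-\frac k2|\ell|\,\frac wR+C\alpha|\ell| .
$$

This improves the bound on $w$. By (A1), the memory of the initial values of $w$ and $e$ is negligible once $\ell\ge-Y/2$. The remaining interval $|\ell|\le K\sqrt\varepsilon$ has duration $O(\varepsilon^{-1/2})$, and on it $|A_{0b}|\le C\sqrt\varepsilon$. Gronwall's inequality therefore yields

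$$
w\le C\alpha R,\qquad e+|\Lambda|\le CR^2,\qquad s_0=\ell+o(R)\qquad\text{for }-Y/2\le\ell\le K\sqrt\varepsilon .
$$

On this interval every pair has $A_{12}=2k\ell+o(R)$ and $\sigma_{12}=2k\alpha(\xi_2-\xi_1)(\ell^2+o(R^2))$. Variation of constants and dominated convergence give, at $\ell=K\sqrt\varepsilon$,

$$
d=(1+o(1))\,2kP\alpha\sqrt\varepsilon\,(\xi_2-\xi_1)\int_{-\infty}^Kx^2e^{kP(K^2-x^2)}dx . \tag{B1}
$$

This is uniform for $\xi_2-\xi_1\ge\varepsilon^2$, because the initial difference contributes at most $C\alpha Ye^{-cY^2/\varepsilon}$.

*The interval $\ell\ge K\sqrt\varepsilon$.* Set $\kappa=\delta^{1/2}+1/L$. Let $t_1$ be the first time in this interval at which $w=\kappa\ell$ or $\ell=2\delta$. Initially $w/\ell\asymp\alpha\ll\kappa$. Until $t_1$, Eqs. (A6) and (A9) give $e+|\Lambda|\le C\ell^2$ and $s_0=\ell(1+o(1))$. Thus

$$
\frac{d}{dt}\ln\frac w\ell=2k\ell(1+o(1))-\frac{\varepsilon}{P\ell}+\frac{\sigma_{0b}}w\ \ge\ k\ell . \tag{B2}
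$$

The inequality gives $\int w\,dt\le\kappa/k$. It also gives $w/\ell\ge c\alpha\,e^{kP\ell^2/2\varepsilon}$, so that $\int\sigma_{0b}/w\,dt\le C$. Integrating the equality in (B2), we find

$$
\ln(w/\ell)=-L+(1+o(1))\,kP\ell^2/\varepsilon+O\big(1+\ln(\ell^2/\varepsilon)\big).
$$

Since $\ln(1/\kappa)\le\ln L$, the condition $w=\kappa\ell$ is met first, at $\ell=\delta(1+o(1))$. This proves (a).

By (A5), $\int|A_{12}-A_{0b}|\,dt=O(\kappa+\alpha L)=o(1)$ on this interval. In the variation-of-constants formulas for $d/(\xi_2-\xi_1)$ and for $w/b$, the initial values (B1), the kernels and the sources therefore all agree up to factors $1+o(1)$. At $t_1$ we conclude that

$$
w=\kappa\delta(1+o(1)),\qquad d=(1+o(1))\,w\,\frac{\xi_2-\xi_1}b\quad\text{for }\xi_2-\xi_1\ge\varepsilon^2. \tag{B3}
$$

## APPENDIX C: NONLINEAR SPREADING

Let $t_2$ be the first time after $t_1$ at which $w=y$. On $[t_1,t_2]$ define

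$$
\dot E=2ks_0E,\quad E(t_1)=w(t_1),\qquad\tau=1-\frac Ew,\qquad Q=\frac{E(w-u)}{uw}.
$$

The quantity $Q$ would be conserved by the exact Riccati flow. A related ratio of differences was used by Park and Pego [13] for a nonlocal gradient flow.

Call a label *tracked* if $\varepsilon^2\le\xi\le b-\varepsilon^2$ and $(1-v)G(\tau)\le\alpha^{-1/2}$. The tracked set shrinks as $\tau$ increases. By (B3), $Q=(1+o(1))(1/v-1)$ on it at $t_1$.

Assume provisionally, with generous constants, that

$$
\dot\tau\asymp E\asymp\delta(\kappa+\tau),\qquad|s_0|+|\Lambda|\le C\delta G,\qquad Q\asymp1/v-1\ \text{ on tracked labels}. \tag{C1}
$$

By (A2) and $w=E/(1-\tau)\le y$, these bounds imply

$$
\delta G\le Cy,\qquad\frac{\delta G}{\kappa+\tau}\le C\Big(\frac\delta\kappa+y\Big),\qquad\frac{|s_0|+|\Lambda|}w\le\frac C{\kappa+\tau}.
$$

*The variable $\tau$.* We have $\dot\tau=(E/w)(A_{0b}-2ks_0+\sigma_{0b}/w)$. Equations (A3) and (A4) then give

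$$
\dot\tau=kE\,\big[1+O(\alpha/\kappa^2+\delta/\kappa+y)\big]=kE(1+o(1)). \tag{C2}
$$

*The profile.* For a tracked label,

$$
\frac{d\ln Q}{dt}=2ks_0+A_{\xi b}-A_{0\xi}-A_{0b}+\frac{\sigma_{\xi b}}{w-u}-\frac{\sigma_{0\xi}}u-\frac{\sigma_{0b}}w .
$$

By (A3), the first four terms sum to

$$
k(a_b^2-a^2)s+k(2-a^2-a_b^2)s_0+O(w^2+\delta^2G^2).
$$

The bounds (C1) give $u\asymp Ev/(1-\tau v)$, $(b-\xi)u\le CE$, and $w-u\asymp(1-v)uw/(vE)$. Using (A4) for the last three terms, we obtain

$$
\Big|\frac{d\ln Q}{dt}\Big|\le C\Big[\alpha E+\alpha\delta G+w^2+\delta^2G^2+\alpha\delta^2G^2\,\frac{1-\tau v}E\Big].
$$

On tracked labels $(1-\tau v)G\le2\alpha^{-1/2}$. Since $dt\asymp d\tau/[\delta(\kappa+\tau)]$, the five terms have time integrals bounded by constant multiples of

$$
\alpha,\qquad\alpha/\kappa,\qquad y,\qquad\delta/\kappa+y,\qquad\alpha^{1/2}/\kappa^2 .
$$

All of these tend to zero. Hence $Q=(1+o(1))(1/v-1)$, and

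$$
u=(1+o(1))\frac{Ev}{1-\tau v}\quad\text{on tracked labels}. \tag{C3}
$$

By ordering, (C3) extends to $b-\varepsilon^2<\xi\le b$, because $1-\tau\ge c\kappa\delta\gg\varepsilon^2$. Below the lowest tracked label, ordering bounds both sides of (C3) by $CE(\varepsilon^2+\alpha^{1/2}G)=o(EG)$. It follows that $\langle u\rangle_b=(1+o(1))EG$.

*The Li balance.* We now have $r_0\le Cy\delta G$. Since $G$ increases and $e(t_1)\le C\delta^2$, Eq. (A6) gives $e+|\Lambda|\le Cy\delta G$. The stage lasts a time $O(\delta^{-1}\ln(1/\kappa))$, during which $\ell$ changes by $O(\delta\ln L/L)=o(\delta)$. Equations (A9) and (C2) therefore yield

$$
s_0=\delta-EG+o(\delta G),\qquad\frac{dE}{d\tau}=2\delta-2GE+o(\delta G).
$$

Integration, using (A2), gives

$$
E=(1+o(1))\,\delta\,e^{2V(\tau)}\Big[\kappa+2\int_0^\tau e^{-2V}d\tau'\Big].
$$

This improves all the bounds (C1). Since $\dot\tau\ge c\kappa\delta$, the time $t_2$ is finite. At $t_2$ we have $1-\tau=E/y\asymp\delta/y\to0$, and so

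$$
E=2W\delta(1+o(1)),\qquad|s_0|+e=o(y). \tag{C4}
$$

The second statement follows from $\delta G/y\asymp(1-\tau)G\to0$.

## APPENDIX D: TRANSFORMATION AND RECOIL

### 1. Transformation of the group

Introduce the scaled variables

$$
\zeta=\frac{b-\xi}h,\qquad T=ky(t-t_2),\qquad U=\frac uy,\qquad S=\frac{s_0}y .
$$

Along a subsequence, $M(h\zeta)/m$ converges locally uniformly to a continuous, strictly increasing function $\Phi$ with $\Phi(0)=0$ and $\Phi(1)=1$. Indeed, by assumption (iii) the limit is either $\zeta$ or a multiple of $(\zeta_*+\zeta)^\beta-\zeta_*^\beta$ with $\zeta_*\ge0$.

Put $I=\int_0^1\Phi$. Equation (8) says that $yhI=Wb\delta(1+o(1))$. Every fixed $\zeta>0$ is tracked at $t_2$, so the estimate for $Q$ and (C4) give

$$
1/U(\zeta,0)\to1+\zeta/(2I). \tag{D1}
$$

Fix $T_0$, and assume provisionally that $|S|\le2$ and $e\le y$ for $T\le T_0$. All labels then have $X-X_1\ge-Cy$, and (A8) gives $\int_0^b|X-X_1|\rho\,d\xi\le Cy$. Hence $|\Lambda|\le Cy$ by (A6). For bounded $U$, Eqs. (A3) and (A4) become

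$$
U_T=U^2+2SU+O(\alpha+y). \tag{D2}
$$

For $U\ge10$ and $s\le\theta$ they give $U_T\ge U^2/2$. A particle with large $U$ therefore comes within $O(y)$ of $X_3$ in a further scaled time $2/U+o(1)$.

Pass to a subsequence along which $S$ converges weakly-* to some $\bar S$. Define $H=\exp(2\int_0^T\bar S)$ and $\Theta=\int_0^TH$. The primitives of $S$ converge uniformly. By (D1) and (D2), $U$ therefore converges, before its blow-up time, to

$$
\frac{H}{1+\zeta/(2I)-\Theta}. \tag{D3}
$$

The limiting front is $\zeta_f=2I\max(\Theta-1,0)$.

Fix a small $\nu>0$ and a large $\zeta_1$. By ordering, the labels in $[0,b]$ fall into four groups, uniformly for $T\le T_0$:

- For $\zeta<\zeta_f-\nu$, the particles are within $O(y)$ of $X_3$.
- The band $|\zeta-\zeta_f|\le\nu$ has a mass whose ratio to $m$ becomes arbitrarily small as $\nu\to0$.
- For $\zeta_f+\nu<\zeta\le\zeta_1$, $U$ is bounded and the total mass is $O(m)=o(1)$.
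- For $\zeta>\zeta_1$, $U\le C/\zeta_1+o(1)$.

Insert these estimates in $r_0$ and in (A8). Take the limit (2) first, and then let $\nu\to0$ and $\zeta_1\to\infty$. We obtain $r_0=o(y)$, hence $e=o(y)$, and

$$
PyS+Dm\,\Phi(\zeta_f)=o(y),\qquad\text{that is,}\qquad S=-\Phi(\zeta_f)+o(1).
$$

Consequently $dH/d\Theta=-2\Phi(\zeta_f)$. Integrating from $H=1$, we find

$$
H=\frac1I\int_{\zeta_f}^1\Phi,\qquad\frac{d\zeta_f}{dT}=2\int_{\zeta_f}^1\Phi\quad(T>1). \tag{D4}
$$

Thus $\zeta_f<1$, which improves the provisional bound on $S$. Moreover $\zeta_f\to1$ and $H\to0$ as $T\to\infty$.

Now let $T_0\to\infty$ sufficiently slowly along the sequence, with $T_0\le y/\delta$. We reach a time $t_3$ with $\varepsilon(t_3-t_1)=o(\delta)$, and we find widths $\nu\to0$, such that:

- $S=-1+o(1)$ and $e=o(y)$;
- the labels with $\zeta\le1-\nu$ are at $X_3+o(1)$;
- the labels with $\zeta\ge1+\nu$ have $U=o(1)$.

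### 2. Return to a prepared state

Consider three consecutive time windows after $t_3$, each of length $Y/\varepsilon$. Over these windows $\ell$ changes by $O(Y)=o(y)$.

Assume provisionally that $|S+1|\le0.1$ and $e\le y$, so that $|\Lambda|\le Cy$ as before. By (D2), the region $U\le3/2$ is invariant, and within it $U$ decays exponentially to $o(1)$. By (A3), a particle with $U\ge3$ satisfies $U_T\ge cU^2$ until it ceases to be poor. The two populations found at $t_3$ therefore persist, and the band between them has mass $o(m)$. As above, $r_0+e+|\Lambda|=o(y)$ and $S=-1+o(1)$ throughout. This improves the provisional bounds.

It remains to control the labels that keep $3/2<U<3$ during the whole first window. For two such labels, $s\ge0.4y$, so that

$$
A_{12}\ge cy,\qquad\sigma_{12}\ge c\alpha(\xi_2-\xi_1)y^2 .
$$

Their difference starts nonnegative and stays below $3y/2$. Integration over the window gives

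$$
\xi_2-\xi_1\le C\alpha^{-1}e^{-cyY/\varepsilon}.
$$

By (A1), the total mass of these labels is less than $\varepsilon^2$. They form the new exceptional set.

The labels that reach $U\le3/2$ in the first window form an interval $[0,b']$, with $b-b'=h(1+o(1))$. Its mass $P'$ satisfies $P-P'=m(1+o(1))$. At the end of the second window these labels have $s=-y(1+o(1))$.

The labels that reach $U\ge3$ in the first window are within $o(y)$ of $X_3$ at the end of the second. The same holds for the old exceptional set, whose labels exceed $b$ and have therefore ceased to be poor. We add both sets to $\mathcal R$. This proves (b).

In the third window, apply (A6) to the enlarged $\mathcal R$ with $q=ky^2$. On $[0,b']$ we have $f=ky^2(1+o(1))$, and $\varepsilon\ll y^2$, so $r_q=o(y^2)$. At the end of the window, therefore,

$$
\Lambda=-ky^2(1+o(1)).
$$

At the onset $t_1$ we had $\Lambda=O(\delta^2)=o(y^2)$. Since $\phi_s=V_{OC}-\mu(X_1)-\Lambda$, this proves (c).

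Finally, Eq. (3) with the new cut gives

$$
\ell'=\frac{P\ell-D(P-P')}{P'}=-y(1+o(1)),
$$

while the new values of $w$, $e$ and $|s_0-\ell'|$ are all $o(y)$. By (A1), conditions (A7) hold. The state is prepared with cut $b_{n+1}=b'$, which completes the induction and the proof. ∎
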